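# Non-constant dimension in CD(K,N) spaces: sharp bounds, maximal diameter and Finsler limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnabosco constructed CD(0,N) spaces with a one-dimensional and a two-dimensional part, for large N. We find the optimal threshold for N in his family, and obtain examples for every N > 2. For every integer n ≥ 2 and every N > n, we construct a CD(N−1,N) space of diameter π that has open subsets of each dimension 1,…,n and is not a topological suspension. We also show that non-constant dimension occurs in limits of closed smooth Finsler manifolds with Ric_N ≥ 0. Consequently, the very strict CD condition is not stable.

## 1. Known and new results

The essential dimension is constant in Ricci limit spaces (Colding–Naber [CN]) and in RCD(K,N) spaces (Bruè–Semola [BS]). Ketterer and Rajala [KR] found MCP(0,3) and MCP(2,3) spaces with parts of dimensions 1 and 2. Magnabosco obtained such examples under CD(0,∞) [M1], and then under CD(0,N) [M2].

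His spaces are defined as follows. For a compact interval $I$, a function $f:I\to[0,\infty)$ and $a>0$, let
$$X_f=\{(x,y):x\in I,\ 0\le y\le f(x)\},$$
with the $\ell^\infty$ distance $d_\infty$. Let $\mathfrak m_{f,a}$ be the image of $e^{-az^2}dx\,dz$ on $I\times[0,1]$ under $(x,z)\mapsto(x,zf(x))$. The parameter $a$ is called $K$ in [M2].

Theorem 3.1 of [M2] and its corollary state that, for $k$ small and $a$ large, there is $N$ such that $(X_f,d_\infty,\mathfrak m_{f,a})$ is CD(0,N) whenever
$$f\in C^2([-1,1]),\qquad 0\le f<3k,\qquad |f'|\le k,\qquad |f''|\le1. \tag{1.1}$$
The proof takes $a\ge16$ and $N\ge32a+3$, so $N\ge515$. To my knowledge this is the best previous result. We prove its sharp form.

**Theorem 1.** Let $a>0$.

1. For every $N>2+2a$ there is $\eta\in(0,1)$ such that $(X_f,d_\infty,\mathfrak m_{f,a})$ is CD(0,N) for every compact interval $I$ and every $f\in C^2(I)$ with
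$$f\ge0,\qquad |f'|\le\eta,\qquad f|f''|\le\eta^2.\tag{1.2}$$
This includes the class (1.1) when $3k\le\eta^2$.
2. If $I=[-1,1]$ and $f\equiv c\in(0,1/4)$, the space is not CD(0,N) for any $N<2+2a$.

A second construction lets us prescribe the dimensions, under any lower curvature bound.

**Theorem 2.** Let $B$ be a closed connected weighted Riemannian manifold of dimension $m\ge1$ with $\mathrm{Ric}_{N_0}\ge K$, where $N_0\ge m$. Let $l\ge1$ and let $D:B\to\{m,\dots,m+l\}$ be lower semicontinuous. For every $N>N_0+l$ there are a compact CD(K,N) space $X$ and a 1-Lipschitz map $X\to B$ whose fibre over $x$ is homeomorphic to a cube of dimension $D(x)-m$. If $D\equiv j$ on a nonempty open set, its preimage has topological and Hausdorff dimension $j$.

**Theorem 3.** For every integer $n\ge2$ and every real $N>n$, there is a CD(N−1,N) space of diameter $\pi$ containing open subsets of each topological and Hausdorff dimension $1,\dots,n$. It is not homeomorphic to a suspension.

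A CD(K,N) space has Hausdorff dimension at most $N$ [St, Corollary 2.5]. So the threshold $n$ is sharp, and for non-integer $N>2$ all permitted positive integer dimensions occur in a single space.

Ohta [O2] proved that non-branching spaces of maximal diameter are topological suspensions. Ketterer and Rajala asked whether this holds in all CD spaces [KR, Question 1.4]. Theorem 3 shows that it does not.

**Theorem 4.** Let $n\ge3$ and $N>n$. There are smooth reversible Finsler metrics on $S^1\times S^{n-1}$, with $\mathrm{Ric}_N\ge0$ for the standard product measure, that converge in the measured Gromov–Hausdorff sense to a space with open subsets of dimensions $1$ and $n$. The limit carries two absolutely continuous probability measures with no optimal map from the first to the second. In particular, the very strict CD(0,∞) condition is not stable.

Thus the Colding–Naber theorem fails for Finsler limits. Schultz asked whether the strict and very strict conditions are stable [Sc, Question 1]. The strict case was settled in [M1, M2], and the very strict case is left open in [M2].

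We do not decide the endpoints $N=2+2a$ and $N=n$, nor whether essentially non-branching CD spaces have constant dimension.

The idea of combining a flat face of the norm with a strongly log-concave fibre measure comes from [KR, M1]. Proving CD by smoothing the norm is classical for normed spaces [V]. Our new ingredient is a smoothing that depends on the position. It agrees exactly with a collapsed model metric in directions of small slope. In all other directions, the positive weighted curvature of the thin fibres dominates the errors.

## 2. Tools

We use the definition of CD(K,N) in [V, Definition 29.8]. On compact spaces it suffices to test it on absolutely continuous measures [V, Corollary 29.23]. It is stable under measured Gromov–Hausdorff (mGH) convergence [V, Theorems 29.24–29.25]. For $K=0$ it implies the definition used in [M2]; see [V, Theorem 30.19] for absolute continuity of the interpolants. The proof of Theorem 1(2) applies to either definition.

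Finsler metrics $F$ are smooth, strongly convex and reversible. Their measures $\mathfrak m$ are smooth and positive. Throughout, $N>n=\dim M\ge2$. Along the geodesic $\gamma$ with initial velocity $v$, write $\mathfrak m=e^{-\Psi}\mathrm{vol}_{g_{\dot\gamma}}$, where $g_{\dot\gamma}$ is the fundamental tensor. Then
$$\mathrm{Ric}_\infty(v)=\mathrm{Ric}(v)+\Psi'',\qquad \mathrm{Ric}_N(v)=\mathrm{Ric}_\infty(v)-\frac{(\Psi')^2}{N-n}.$$
These depend only on $\mathfrak m$ and the germ of $F$ at $v\in TM$. If that germ is translation invariant in coordinates in which $\mathfrak m=e^{-V}dx$, then
$$\mathrm{Ric}_N(v)=D^2V(v,v)-\frac{dV(v)^2}{N-n}.\tag{2.1}$$

We use Ohta's theorem in the pointwise form established in its proof [O1, Theorem 1.2]. On a complete Finsler manifold, two compactly supported absolutely continuous probability measures are joined by a unique optimal dynamical plan $\Pi$. Its marginals have densities $\rho_t$. If $\mathrm{Ric}_N\ge K$ along $\Pi$-almost every geodesic, then for each $t$ and $\Pi$-almost every $\gamma$,
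$$\rho_t(\gamma_t)^{-1/N}\ge\tau_{K,N}^{(1-t)}(|\dot\gamma|)\,\rho_0(\gamma_0)^{-1/N}+\tau_{K,N}^{(t)}(|\dot\gamma|)\,\rho_1(\gamma_1)^{-1/N}.\tag{2.2}$$
Here $\tau^{(t)}_{K,N}$ are the usual distortion coefficients. Integrating (2.2) gives the CD(K,N) inequalities.

**Lemma 5.** Let $\Omega$ be a closed domain of finite measure in a possibly incomplete Finsler manifold $M$, with $\mathrm{Ric}_N\ge K$ over $\Omega$. Suppose that the completion $X$ of $(\Omega,d_M)$ is compact and geodesic, and that minimizing geodesics of $X$ with endpoints in $\Omega$ lie in $\Omega$. Then $(X,d_M,\mathfrak m|_\Omega)$ is CD(K,N).

*Proof.* Let $\Pi$ be an optimal dynamical plan in $X$ with absolutely continuous endpoint measures. Exhaust $\Omega$ by compact sets $C_j$, and let $\Pi_j$ be the restriction of $\Pi$ to geodesics contained in $C_j$. Then $\Pi_j\uparrow\Pi$.

Make $M$ complete using a conformal factor that is at least $1$, and equals $1$ near $C_j$. This decreases no distance and preserves the lengths of the geodesics used by $\Pi_j$. Hence $\Pi_j$ remains optimal, and it satisfies (2.2), which is unaffected by normalizing the mass. The densities of $\Pi_j$ increase to those of $\Pi$. So $\Pi$ satisfies (2.2). ∎

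**Lemma 6.** Let $v\in T_oM$ be a unit vector. There is a smooth function $u$ near $o$, with $F^*(du)=1$ and $\operatorname{grad}u(o)=v$, that has the following property. For any smooth $\lambda>0$, put
$$Z=\lambda\operatorname{grad}u,\qquad\theta=\operatorname{div}_{\mathfrak m}Z,\qquad\psi=Z\log\lambda.$$
Then, at $o$,
$$\lambda^2\,\mathrm{Ric}_N(v)\ge-Z\theta-\frac{\theta^2}{N-1}-3\big(|Z\psi|+|\psi\theta|+\psi^2\big).\tag{2.3}$$

*Proof.* Let $u$ be the signed distance from a hypersurface normal to $v$. Its Finsler Hessian at $o$ annihilates $v$. In coordinates this Hessian is $\partial_i\partial_ju-\Gamma^h_{ij}(v)\partial_hu$. Its restriction to $\ker du$ can therefore be prescribed by choosing the 2-jet of the hypersurface. Make it $c\,\mathrm{Id}$, with $c=-\Psi'/(N-n)$.

The Bochner formula and trace identity of Ohta–Sturm [OS, §3.1] give
$$-(\operatorname{grad}u)(\Delta u)=\mathrm{Ric}_\infty(v)+(n-1)c^2,\qquad \Delta u=(n-1)c-\Psi'=(N-1)c.$$
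Hence
$$\mathrm{Ric}_N(v)=-(\operatorname{grad}u)(\Delta u)-\frac{(\Delta u)^2}{N-1}.$$
Substituting $\Delta u=(\theta-\psi)/\lambda$ yields
$$\lambda^2\mathrm{Ric}_N(v)=-Z\theta+Z\psi+\psi(\theta-\psi)-\frac{(\theta-\psi)^2}{N-1},$$
which implies (2.3). ∎

We will use Cauchy–Schwarz in the form
$$\frac{(T-T')^2}{N-1}\le\frac{T^2}{N-1-b}+\frac{T'^2}{b}\qquad(0<b<N-1).\tag{2.4}$$

Finally, fix a smooth even function $\chi$ with $\chi(0)=0$ such that:

- $\chi''$ is positive and nonincreasing on $[0,\infty)$, with integral $1$;
- $\chi''=1$ on $[0,1/2]$;
- $\chi''(s)$ is a constant multiple of $s^{-3}$ for large $s$.

Thus $\chi(s)=s^2/2$ for $|s|\le1/2$, $|\chi'|<1$, and $\chi(s)=s-c_1+c_2/s$ for large $s$. Checking small and large $s$ separately gives
$$s|\chi^{(j+1)}(s)|+s^2|\chi^{(j+2)}(s)|\le C\chi^{(j)}(s)\qquad(s>0,\ j=0,1,2).\tag{2.5}$$

## 3. Inflating collapsed fibres

Let $M=B\times Y$, with $Y=Y_1\times\dots\times Y_l$, be a Riemannian product of dimension $n<N$. Denote its metric by $g$. Norms and covariant derivatives in this section refer to $g$, which we also use to identify vectors with covectors. Let
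$$\mathfrak m=e^{-V}\mathrm{vol}_g,\qquad V(x,y)=V_0(x)+W(y).$$
Fix compact sets $B^0\subset B$ and $Y^0\subset Y$, and assume
$$\mathrm{Ric}_Y+\nabla^2W-\frac{dW\otimes dW}{N-n}>0\quad\text{on }Y^0.\tag{3.1}$$
Fix a smooth function $r>0$ on $B$. The *model metrics* are $g_\delta=g_B+\delta r^2g_Y$, for $\delta>0$.

Let $f_1,\dots,f_l$ be smooth functions supported in $B^0$ with
$$0\le f_i\le\eta,\qquad|\nabla f_i|\le\eta,\qquad|\nabla^2f_i|\le\eta.\tag{3.2}$$
For a covector $\xi=(p,q_1,\dots,q_l)$, put
$$\varphi_i=\sqrt{f_i^2+\delta r^2},\qquad\sigma_i=\frac{f_i^2}{\delta r^2},\qquad t_i=\frac{|q_i|}{\varphi_i},$$
$$h_i=\frac{\chi(\sigma_it_i)}{\sigma_i}+\frac{t_i^2}{2},\qquad U=\sum_ih_i,\qquad E=\frac{|p|^2}{2}+U.$$
The first term of $h_i$ is interpreted as $0$ when $\sigma_i=0$.

Call the index $i$ *active* at $\xi$ if $\sigma_it_i\ge1/2$. On the open set where $i$ is inactive,
$$h_i=\frac{(\sigma_i+1)t_i^2}{2}=\frac{|q_i|^2}{2\delta r^2}.\tag{3.3}$$
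In particular $E$ is smooth. It is also even and fibrewise proper, with positive definite fibre Hessian. So $\{E\le1/2\}$ is the dual unit ball bundle of a Finsler metric $F_\delta$.

**Proposition 7.** Given $K\in\mathbb R$, there is $\eta>0$ such that the following holds for all $\delta>0$ and all $f_i$ satisfying (3.2). If $(g_\delta,\mathfrak m)$ has $\mathrm{Ric}_N\ge K$ over $B\times Y^0$, then so does $(F_\delta,\mathfrak m)$.

*Proof.* Let $v$ be a unit vector at $(x,y)\in B\times Y^0$, and let $\xi$ be its dual covector. Since $E(\xi)=1/2$, we have $|p|\le1$, $t_i\le1$ and $h_i\le1/2$.

If no index is active, (3.3) shows that $F_\delta$ agrees with the model metric near $v$, and we are done. Otherwise $x\in B^0$. Put
$$f_*=\min\{f_i(x):i\text{ active}\}>0,\qquad\omega=\eta/f_*\ge1.$$
The constants $c,C>0$ and those implied by $O(\cdot)$ below do not depend on $\delta$, $\eta$, the $f_i$ or $v$.

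*Step 1: derivative bounds.* Let primes on $h_i$ denote derivatives in $|q_i|$. Then
$$h_i'=\frac{\chi'(\sigma_it_i)+t_i}{\varphi_i},\qquad h_i''=\frac{\sigma_i\chi''(\sigma_it_i)+1}{\varphi_i^2}.$$
The function $h_i'$ is increasing and concave in $|q_i|$, and vanishes at $0$. Together with $t_i\le1$, this gives
$$h_i\le|q_i|h_i'\le2h_i,\qquad|q_i|h_i''\le h_i',\qquad(h_i')^2\le4h_i''.\tag{3.4}$$

We claim that each $H\in\{h_i,h_i',h_i''\}$ satisfies
$$|\nabla_xH|\le C\omega H,\qquad|\nabla_x^2H|\le C\omega^2H\tag{3.5}$$
at our point, with $q$ held fixed.

The function $r$ satisfies (3.5), because $\omega\ge1$. By (3.3), this proves the claim for inactive $i$. If $i$ is active, then $\eta\le\omega f_i$, so $f_i$ also satisfies (3.5). For positive functions, (3.5) is unchanged by constant factors and is preserved by sums, products and fixed powers. By (2.5), it is preserved by composition with $\chi$, $\chi'$ and $\chi''$. The claim follows.

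*Step 2: a Bochner identity.* Take $u$ from Lemma 6. Write $du=(p,q)$ and set
$$Z=\partial_\xi E(du)=(p,Z_Y),\qquad\lambda=du(Z),\qquad A=\nabla^2u.$$
Then $Z=\lambda\operatorname{grad}u$.

Let $G=\partial_\xi^2E$. It is block diagonal and equals the identity on $TB$. On $TY_i$ its radial eigenvalue is $h_i''$ and its tangential eigenvalue is $h_i'/|q_i|$. Let $G'$ be the $x$-derivative of $G$ in the direction $p$. For $w=(w_B,w_Y)$, define
$$Lw=\big(0,\ \partial_q(d_xU(w_B))\big).$$
Since $E$ is invariant under parallel transport in $Y$, the chain rule gives $\nabla Z=GA+L$. Differentiating $E(du)=1/2$ gives
$$AZ=(-\nabla_xU,0),\qquad\nabla_ZZ=(-\nabla_xU,0)+LZ.\tag{3.6}$$
In particular, each $|q_i|$ is constant along the integral curves of $Z$.

The divergence of the first summand of $\nabla_ZZ$ is $-\Delta_xU-\operatorname{tr}(L^TA)$. That of the second is $\operatorname{tr}(LA)+\operatorname{tr}(G'A)$. The terms containing $L$ cancel, because $A$ is symmetric. Now use the identity
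$$Z(\operatorname{div}Z)=\operatorname{div}(\nabla_ZZ)-\operatorname{tr}((\nabla Z)^2)-\mathrm{Ric}_g(Z,Z).$$
Put $S=G^{1/2}AG^{1/2}$. Since $L^2=0$ and $LG^{1/2}=L$, we obtain
$$\theta=\operatorname{tr}S-dV(Z),$$
$$-Z\theta=|S|^2+2\operatorname{tr}(SG^{-1/2}L)-\operatorname{tr}(G'A)+\Delta_xU+(\mathrm{Ric}_g+\nabla^2V)(Z,Z)+dV(\nabla_ZZ).$$

Let $R=|Z_Y|$, so that $R^2=\sum_i(h_i')^2$. By (3.4) and (3.5),
$$|G^{-1/2}L|+|G^{-1/2}G'G^{-1/2}|+|\nabla_xU|\le C\omega,\qquad|\Delta_xU|\le C\omega^2,\qquad|LZ|\le C\omega R.$$
Writing $\mathcal E=\omega(|S|+R+\omega)$, we conclude that
$$-Z\theta=|S|^2+(\mathrm{Ric}_Y+\nabla^2W)(Z_Y,Z_Y)+O(\mathcal E).\tag{3.7}$$

*Step 3: the flow direction.* We have
$$\lambda=|p|^2+\sum_i|q_i|h_i'=1+\sum_i\big(|q_i|h_i'-2h_i\big).$$
By (3.4), $1/2\le\lambda\le1$. Differentiate the last expression twice along $Z$, using (3.5) and (3.6). This gives
$$\psi=O(\omega),\qquad Z\psi=O(\omega^2).\tag{3.8}$$
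Also by (3.4),
$$|G^{-1/2}Z|^2=|p|^2+\sum_i\frac{(h_i')^2}{h_i''}\ge\lambda\ge\frac12.$$
For the unit vector $e$ in the direction $G^{-1/2}Z$, (3.6) therefore gives
$$\langle Se,e\rangle=\frac{\langle AZ,Z\rangle}{|G^{-1/2}Z|^2}=O(\omega).$$
Let $T$ be the trace of $S$ on $e^\perp$. Then
$$T^2\le(n-1)|S|^2,\qquad\theta=T-dW(Z_Y)+O(\omega).\tag{3.9}$$

*Step 4: conclusion.* By (3.1) and compactness, there are $b\in(0,N-n)$ and $\kappa>0$ with
$$\mathrm{Ric}_Y+\nabla^2W\ge b^{-1}dW\otimes dW+\kappa g_Y\quad\text{on }Y^0.$$
Combining (2.3), (2.4) and (3.7)–(3.9), we get
$$\lambda^2\mathrm{Ric}_N(v)\ge\Big(1-\frac{n-1}{N-1-b}\Big)|S|^2+\kappa R^2-C\mathcal E\ge cR^2-C\omega^2.$$

Choose an active $i$ with $f_i(x)=f_*$. Since $t_i\le1$, we have $\sigma_i\ge1/2$, and so $\varphi_i^2\le3f_*^2$. Hence
$$R\ge h_i'\ge\frac{\chi'(1/2)}{\varphi_i}\ge\frac1{\sqrt{12}\,f_*}.$$
It follows that $\lambda^2\mathrm{Ric}_N(v)\ge(c/12-C\eta^2)f_*^{-2}$. As $f_*\le\eta$, this exceeds $|K|$ when $\eta$ is small. Since $\lambda\le1$, the proposition follows. ∎

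## 4. Proofs of Theorems 2, 3 and 4

We use two kinds of base: $B$ closed with $r=1$, or $B=(0,\pi)$ with $r=\sin x$. We use two kinds of fibre: $Y=\mathbb R^l$ with $Y^0=[-1,1]^l$, or $l=1$ with $Y=Y^0$ a unit sphere. Put $\Omega=B\times Y^0$, and let $d_\delta$ be the distance of $F_\delta$.

When $Y=\mathbb R^l$, the norm $F_\delta$ is even in each fibre component. Projecting $Y$ onto the cube therefore does not increase lengths. So in all cases $(\Omega,d_\delta)$ is a length space.

**Lemma 8.** As $\delta\to0$, the completions of $(\Omega,d_\delta,\mathfrak m)$ converge in the mGH sense to a compact space $X$, bi-Lipschitz to
$$\{(x,f_1(x)y_1,\dots,f_l(x)y_l):x\in\overline B,\ y\in Y^0\}.\tag{4.1}$$
The limit measure is the image of $\mathfrak m|_\Omega$, and has full support. The projection $X\to\overline B$ is 1-Lipschitz. If all the $f_i$ vanish at $x$, the distance from the point over $x$ to any point over $x'$ is $d_B(x,x')$.

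*Proof.* At each point, consider the convex set of covectors $(p,q)$ for which there exist $t_i\ge0$ with
$$|q_i|\le f_it_i,\qquad|p|^2+\sum_i(2t_i+t_i^2)\le1.$$
Let $F_0$ be its support function. This set is contained in $\{E\le1/2\}$, because $\chi(s)\le|s|$ and $f_i\le\varphi_i$.

At each fixed point it is also the Hausdorff limit of $\{E\le1/2\}$. Indeed, if $f_i(x)>0$ then $\sigma_i\to\infty$ and $\varphi_i\to f_i$. If $f_i(x)=0$ then $|q_i|\le\varphi_i\to0$.

Thus $F_0\le F_\delta\le C|\cdot|_g$ for $\delta\le1$, and $F_\delta\to F_0$ pointwise. Let $d_0$ be the length pseudodistance of $F_0$ on $\Omega$. Then $d_0\le d_\delta$, and dominated convergence along each path gives $\limsup d_\delta\le d_0$. The functions $d_\delta$ are uniformly Lipschitz for $g$, so they converge uniformly on $\overline B\times Y^0$. This proves mGH convergence to the metric quotient $X$ of $d_0$.

For $w=(w_B,w_1,\dots,w_l)$ we have
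$$\max\Big\{|w_B|,\ (\sqrt2-1)\max_if_i|w_i|\Big\}\le F_0(w)\le|w_B|+\sum_if_i|w_i|.$$
The lower bound shows that the map from $X$ to (4.1) is Lipschitz and that the projection is 1-Lipschitz. The upper bound gives
$$d_0((x,y),(x',y'))\le d_B(x,x')+\frac\pi2\sum_if_i(x)|y_i-y_i'|.$$
This proves the last assertion. It also shows that the inverse map is Lipschitz, since
$$f_i(x)|y_i-y_i'|\le|f_i(x)y_i-f_i(x')y_i'|+\eta\,d_B(x,x').\qquad∎$$

For cube fibres we take $W(y)=\alpha|y|^2/2$ with $\alpha>0$. Then
$$\nabla^2W-b^{-1}dW\otimes dW>0\ \text{ on }[-1,1]^l\quad\text{whenever }\alpha l<b.\tag{4.2}$$

**Proof of Theorem 2.** Use cube fibres with $\alpha l<N-N_0-l$, and let $V_0$ be the weight of $B$. Then (3.1) holds, with $n=m+l$. By Cauchy–Schwarz and (4.2), for some $\kappa>0$ the product model satisfies
$$\mathrm{Ric}_N(w)\ge\mathrm{Ric}^B_{N_0}(w_B)+\nabla^2W(w_Y,w_Y)-\frac{dW(w_Y)^2}{N-N_0-l}\ge K|w_B|^2+\kappa|w_Y|^2.$$
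This is at least $Kg_\delta(w,w)$ for small $\delta$.

The sets $\{D\ge m+i\}$ are open. Choose smooth $f_i\ge0$ that are positive exactly on these sets, and scale them to satisfy (3.2). By Proposition 7 and Lemma 5, $(\Omega,d_\delta,\mathfrak m)$ is CD(K,N). By stability, so is $X$.

The description of the fibres follows from (4.1). Over an open set $O$ on which $D=j$, the space is locally bi-Lipschitz to $O\times[-1,1]^{j-m}$. ∎

**Proof of Theorem 3.** Take $B=(0,\pi)$, $r=\sin x$, $e^{-V_0}=\sin^{N-1}x$, and cube fibres with $l=n-1$ and $\alpha l<N-n$. The warped product formulas for $(g_\delta,\mathfrak m)$ give
$$\mathrm{Ric}_N-(N-1)g_\delta=\big(\alpha-(N-2)\delta\big)g_Y-\frac{dW\otimes dW}{N-n}.$$
This is nonnegative over $\Omega$ for small $\delta$.

Choose disjoint open intervals $O_1,\dots,O_n$, compactly contained in $(0,\pi)$. Let $f_i$ be positive exactly on $O_{i+1}\cup\dots\cup O_n$, and small enough for Proposition 7 with $K=N-1$.

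Near the ends of $B$, the metric $F_\delta$ is the model metric. So the completion of $\Omega$ adds two poles. It is a compact length space, hence geodesic. For small $\delta$, two points at the same small distance $s$ from a pole are at distance at most $2\sqrt{l\delta}\sin s<2s$. Thus no minimizing geodesic has a pole as an interior point. Lemma 5 and stability show that $X$ is CD(N−1,N).

By Lemma 8 the poles of $X$ are at distance $\pi$. By the Bonnet–Myers theorem [St], the diameter is exactly $\pi$. The part over $O_j$ has dimension $j$.

Every point over $O_1$ disconnects $X$. The suspension of a space with at least two points has no cut point, and the suspension of a point is an interval. Since $X$ is not an interval, it is not a suspension. ∎

**Proof of Theorem 4.** Take $B=S^1$, $Y=S^{n-1}$ and $V=0$. Condition (3.1) holds because $n\ge3$, and the product models have $\mathrm{Ric}_N\ge0$. Choose disjoint closed arcs $I_0,I_1$ of equal length inside a quarter circle. Take a small $f_1$ that vanishes on $I_0$ and is positive on $I_1$. Proposition 7 and Lemma 8 give the first assertion.

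Let $\mu_j$ be the normalized reference measure on the part of $X$ over $I_j$. By Lemma 8, the transport cost between these parts depends only on the base points. Every coupling of the projected measures lifts to a coupling of $\mu_0$ and $\mu_1$. Hence every optimal plan projects to the unique optimal plan on the base, which is the rotation taking $I_0$ to $I_1$.

If such a plan were induced by a map, $\mu_1$ would be concentrated on the graph of a Borel map $I_1\to S^{n-1}$. Such a graph is null by Fubini's theorem. So there is no optimal map.

The very strict CD(0,∞) condition asks for an optimal dynamical plan along all of whose reweightings and time restrictions the entropy is convex. On our approximating manifolds, all these plans are optimal with absolutely continuous endpoints. By uniqueness they satisfy (2.2) with $K=0$, which implies entropy convexity. So the approximants are very strict CD(0,∞).

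In a very strict CD(0,∞) space, optimal maps exist between absolutely continuous measures with finite second moments [Sc, Theorem 1.1]. Therefore $X$ is not such a space. ∎

## 5. Proof of Theorem 1

### 5.1. The approximating metrics

Fix $N>2+2a$. We may assume that $f$ is smooth, positive and satisfies (1.2) on the closure of a bounded open interval $J\supset I$. Indeed, after halving $\eta$, any admissible $f$ is a $C^2(I)$-limit of such functions $f_j$. The maps $(x,zf_j(x))\mapsto(x,zf(x))$ preserve the measures and have distortion tending to zero, so stability applies.

Write $z=y/f(x)$ and
$$M=\{x\in J,\ -1<z<2\},\qquad\mathfrak m=e^{-V}dx\,dy,\qquad V=\log f+az^2.$$
Write covectors as $P\,dx+Q\,dy$.

Fix $\varepsilon\in(0,1/10)$. In the convex curve
$$|P|+|Q|+\varepsilon Q^2/2=1,$$
round off the two corners on the $Q$-axis within distance $\varepsilon$. Do this symmetrically in both axes and with positive curvature. The remaining corners $(\pm1,0)$ will be smoothed in a way that depends on $(x,y)$.

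Fix a smooth function $\beta$ supported in $[-1,1]$, with $\beta(s)=s$ for $|s|\le1/2$. Fix an even cutoff $\zeta$ supported in $(-1/4,1/4)$ and equal to $1$ on $[-1/8,1/8]$. For small $\delta>0$, set
$$\sigma=\frac{f^2}{\delta}-\varepsilon,\qquad s=\sigma Q,$$
$$h(x,y,Q)=\frac{\varepsilon Q^2}{2}+\zeta(Q)\frac{\chi(s)}\sigma+(1-\zeta(Q))|Q|+zf'\frac{\beta(s)}\sigma.$$
Replace the right arc of the curve, for $|Q|\le1/2$, by $P=1-h(x,y,Q)$. Replace the left arc by the reflection of this arc through the origin.

In what follows, $O(\cdot)$ has constants depending only on $a,N,\chi,\beta$. The notation $o(1)$ means uniform convergence to zero as $\delta\to0$, with $f$ and $\varepsilon$ fixed. We choose $\eta$ first. We choose $\delta$ last, and in particular so that $\sigma>8$.

For $|Q|\le1/8$,
$$h_Q=\varepsilon Q+\chi'(s)+zf'\beta'(s),\qquad h_{QQ}=\varepsilon+\sigma\big(\chi''(s)+zf'\beta''(s)\big).\tag{5.1}$$
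Since $\chi''$ has a positive minimum on $[-1,1]$, we have $h_{QQ}\ge\sigma\chi''(s)/2>0$ there when $\eta$ is small.

For $1/8\le|Q|\le1/2$, the function $h$ is independent of $y$. The formula for $\chi$ at infinity gives
$$h=\varepsilon Q^2/2+|Q|+o(1)\quad\text{in }C^4.\tag{5.2}$$

So the new curves are smooth, centrally symmetric and positively curved. They are the dual unit circles of a Finsler metric $F_{\varepsilon,\delta}$ on $M$. As $\delta\to0$ and then $\varepsilon\to0$, they converge uniformly to $\{|P|+|Q|=1\}$. Hence $F_{\varepsilon,\delta}/\|\cdot\|_\infty\to1$ uniformly.

### 5.2. Nonnegative curvature over $X_f$

We first estimate the weight. Consider a curve, at a point of $X_f$, with
$$|\dot x|\le1,\qquad\ddot x=0,\qquad|\dot y|\le2,\qquad\ddot y=O(\eta/f).$$
By (1.2),
$$f\dot z=\dot y-z\dot f=\dot y+O(\eta),\qquad f\ddot z=\ddot y-2\dot z\dot f-z\ddot f=O(\eta/f).$$
Therefore
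$$f\dot V=2az\dot y+O(\eta),\qquad f^2\ddot V=2a\dot y^2+O(\eta).\tag{5.3}$$

Let $v$ be a unit vector over $X_f$, with dual covector $(P,Q)$. By reversibility we may assume $P\ge0$.

**Case 1: $|s|<1/2$.** Here $h=f^2Q^2/(2\delta)+zf'Q$. In the coordinates $(x,z)$ the momenta are $p=P+zf'Q$ and $q=fQ$. The dual unit circle is locally
$$p=1-\frac{q^2}{2\delta},$$
which does not depend on $(x,z)$. The measure is $e^{-az^2}dx\,dz$. By (2.1),
$$\mathrm{Ric}_N(v)=\Big(2a-\frac{4a^2z^2}{N-2}\Big)dz(v)^2\ge0.$$

**Case 2: $|Q|>1/4$.** Near $v$, the metric is translation invariant in $(x,y)$. The normals to this part of the dual unit circle satisfy $|\dot x|\le|\dot y|$. Rescale $v$ so that $|\dot y|=1$. By (2.1) and (5.3),
$$f^2\mathrm{Ric}_N(v)\ge2a-\frac{4a^2}{N-2}-O(\eta)>0$$
for small $\eta$.

**Case 3: $|s|\ge1/2$ and $|Q|\le1/4$.** Take $u$ from Lemma 6. It solves
$$u_x+h(x,y,u_y)=1.\tag{5.4}$$
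With $Q=u_y$, put $Z=\partial_x+h_Q\partial_y$. Then $Z=\lambda\operatorname{grad}u$, where $\lambda=1-h+Qh_Q$. Since $h$ is convex in $Q$ and vanishes at $Q=0$, we have $\lambda\ge1$.

Let dots denote derivatives along $Z$. Thus $\dot x=1$ and $\dot y=h_Q$, and (5.4) gives $\dot Q=-h_y$. We claim that
$$\begin{gathered}\tfrac14\le|\dot y|\le2,\qquad\ddot y,\ \ h_{yQ},\ \ Z\log h_{QQ}=O(\eta/f),\\ Zh_{yQ}=O(\eta/f^2),\qquad\dot\lambda,\ \ddot\lambda=o(1).\end{gathered}\tag{5.5}$$

If $|Q|\ge1/8$, then $h_y=0$ nearby and $Q$ is constant along $Z$. In this case (5.5) follows from (5.2), for small $\delta$.

If $|Q|<1/8$, then
$$h_y=\frac{f'}f\frac{\beta(s)}\sigma,\qquad h_{yQ}=\frac{f'}f\beta'(s),\qquad\frac{\dot s}s=\frac{\sigma'}\sigma-\frac{f'}f\frac{\beta(s)}s.$$
Both $\sigma'/\sigma$ and $\dot s/s$ are $O(\eta/f)$. The bounds on $\dot y$ follow from (5.1), since $1/2\le|\chi'(s)|<1$. They imply $Z(zf')=O(\eta/f)$.

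Now differentiate (5.1) and $h_{yQ}$ along $Z$. Using (2.5) and $h_{QQ}\ge\sigma\chi''/2$, we obtain all the $O(\cdot)$ bounds in (5.5). Finally,
$$\lambda=1+\frac{\varepsilon Q^2}2+\frac1\sigma\Big[s\chi'(s)-\chi(s)+zf'\big(s\beta'(s)-\beta(s)\big)\Big].$$
The function $s\chi'-\chi$ is bounded, and so are its first two derivatives with respect to $\log|s|$. For fixed $f$, the quantities $\dot s/s$ and $Z(\dot s/s)$ are bounded independently of $\delta$. Hence the bracket and its first two derivatives along $Z$ are bounded independently of $\delta$. Also $\dot Q$, $\ddot Q$, $1/\sigma$ and the first two derivatives of $1/\sigma$ are $o(1)$. This proves (5.5).

Put $S=h_{QQ}u_{yy}$. Differentiating (5.4) twice in $y$, and using $h_{yy}=0$, gives
$$\dot S=-S^2+\big(Z\log h_{QQ}-2h_{yQ}\big)S.$$
Moreover $\theta=S+h_{yQ}-\dot V$. By (2.3), (5.3) and (5.5),
$$\lambda^2\mathrm{Ric}_N(v)\ge S^2+\frac{2a\dot y^2}{f^2}-\frac{(S-2az\dot y/f)^2}{N-1}-\big(O(\eta)+o(1)\big)(S^2+f^{-2}).$$
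Fix $b$ with $2a<b<N-2$. By (2.4), the first three terms together are at least
$$\Big(1-\frac1{N-1-b}\Big)S^2+2a\Big(1-\frac{2a}b\Big)\frac1{16f^2}.$$
Both coefficients are positive and depend only on $a$ and $N$. So $\mathrm{Ric}_N(v)>0$ once $\eta=\eta(a,N)$ is small and $\delta$ is small in terms of $f$ and $\varepsilon$.

### 5.3. Passing to the limit

The translation invariance found in Cases 1 and 2 holds throughout $M$. It shows that the level curves of $z$ and of $x$ are geodesics. A geodesic tangent to such a curve is contained in it. Hence $x$ and $z$ are monotone along every geodesic.

It follows that a geodesic with endpoints in a compact $(x,z)$-rectangle stays in that rectangle. Shortest paths within such a rectangle are therefore locally minimizing in $M$, so they are geodesics of $M$. If their endpoints lie in $X_f$, they stay in $X_f$. Since every path in $M$ lies in some compact rectangle, $d_M$ restricted to $X_f$ is the intrinsic distance of $X_f$. By Lemma 5, $(X_f,d_M,\mathfrak m_{f,a})$ is CD(0,N).

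The intrinsic $\ell^\infty$ distance of $X_f$ equals $d_\infty$. To see this, apply the 1-Lipschitz map $(x,y)\mapsto(x,\min\{y,f(x)\})$ to a straight segment. So the Finsler distances converge uniformly to $d_\infty$ as $\delta\to0$ and then $\varepsilon\to0$. Stability proves part (1).

### 5.4. Sharpness

Let $f\equiv c\in(0,1/4)$, and suppose that CD(0,N) holds. Fix $0<y_1<y_0<c$, and put
$$y_t=(1-t)y_0+ty_1,\qquad s_t=2c-y_t,\qquad\ell=y_0-y_1.$$
For small $\varepsilon>0$ and $j=0,1$, let $\mu_j$ be normalized Lebesgue measure on
$$\{|x|\le(1-\varepsilon)s_j,\ \ |y-y_j|\le\varepsilon s_j\}.$$

The positive homothety between these rectangles is increasing in $y$. Its displacements satisfy
$$|\Delta x|\le(1-\varepsilon)\ell\le|\Delta y|\le(1+\varepsilon)\ell.$$
Its cost thus equals the optimal cost between the $y$-marginals, which is a lower bound for every coupling. Consequently every optimal plan induces the monotone coupling in $y$, and satisfies $d_\infty=|\Delta y|$ almost everywhere. Every Wasserstein midpoint is therefore concentrated on
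$$A_\varepsilon=\{|x|\le s_0+(1+\varepsilon)\ell/2,\ \ |y-y_{1/2}|\le\varepsilon s_{1/2}\}.$$

By CD(0,N) and Jensen's inequality, the densities $\rho_j$ of $\mu_j$ satisfy
$$\mathfrak m(A_\varepsilon)^{1/N}\ge\frac12\sum_{j=0}^1\int\rho_j^{1-1/N}\,d\mathfrak m.$$
Divide by $(4\varepsilon/c)^{1/N}$ and let $\varepsilon\to0$. We find that $e^{\phi/N}$ is concave on $(0,c)$, where
$$\phi(y)=2\log(2c-y)-ay^2/c^2.$$
Thus $\phi''+(\phi')^2/N\le0$. As $y\to c$, we have $\phi'\to-(2+2a)/c$ and $\phi''\to-(2+2a)/c^2$. Hence $N\ge2+2a$, which proves part (2). ∎

**Remark.** For $0<c\le\eta$, the functions $\frac c2\big(x+\sqrt{x^2+\varepsilon^2}\big)$ satisfy (1.2) on all of $\mathbb R$. By pointed stability, the space $X_f$ with $f(x)=c\max\{x,0\}$ on $\mathbb R$ is CD(0,N). This is the non-splitting example of [M2], where its CD property is only sketched. Since $a>0$ is arbitrary, topological splitting fails in CD(0,N) spaces for every $N>2$.
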